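\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\IB}{\mathsf{IB}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}

\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

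\title[No quantum advantage for a binary label]{No quantum advantage in the information bottleneck with a binary label}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare classical and quantum side information about a pair of finite random variables, one of which is binary. By convex duality we replace a quantum system of any dimension with a classical variable that carries the same information about the bit at no greater information cost. Hence quantum memories do not improve the information bottleneck curve, the strong data processing constant or the region of tension of such a pair, and entanglement does not enlarge the Wyner--Ahlswede--K\"orner region of a binary source with an arbitrary finite helper alphabet.
\end{abstract}

\maketitle

\section*{Introduction}

Many quantities attached to a pair of random variables $(X,Y)$ are defined by optimizing over a third variable $W$. The basic example is the information bottleneck function \cite{WW75,TPB99}
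\begin{equation*}
\IB(R)=\max\{I(W;Y): W-X-Y\text{ is a Markov chain},\ I(W;X)\leq R\}.
\end{equation*}
It governs source coding with a helper \cite{Wyn75,AK75} and testing against independence under a communication constraint \cite{AC86}. If the Markov condition is dropped, one arrives at the hypercontractivity ribbon \cite{Nai14} and the region of tension \cite{PP14}.

When the parties may send qubits or share entanglement, the converse proofs produce a quantum system $Q$ in place of $W$, although the data remain classical. The same replacement turns a strong data processing inequality into its complete version \cite{GR22}; see also \cite{HRF22}. Since these optimization problems come with no bound on the dimension of $Q$, it is important to know whether their values change at all.

Earlier work points in two directions. On the one hand, quantum side information is not equivalent to classical side information in general. Beigi and Gohari \cite{BG14} found conditional entropies that a quantum system attains and no classical variable does, and even the Zhang--Yeung inequality fails under quantum conditioning \cite{Fan26,Sun26}. Hayashi and Yang \cite{HY23} showed that in the bottleneck problem a quantum memory can beat a classical memory of the same size. On the other hand, Grimsmo and Still \cite{GS16} argued that a classical memory is optimal whenever the label $Y$ is classical. This cannot hold for arbitrary quantum sources, because by \cite[Appendix G]{WCD+26} a qubit source with a binary classical label can already require quantum memories of unbounded dimension.

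For a classical source and a memory of unrestricted size, one case is understood, namely that of a binary \emph{source} $X$. Then all states involved are mixtures of two fixed states, and Frenkel's integral formula \cite{Fre23} provides a classical model that reproduces their relative entropies exactly; see \cite{HT24,LHC25}, and \cite[Proposition 8]{Hie26} for qubit memories. For general source alphabets, exact models are ruled out by \cite{BG14}.

Here we settle the case of a binary \emph{label} $Y$ and an arbitrary finite source $X$. The states of $Q$ given $X$ now form an arbitrary noncommuting family. No Markov condition is needed.

\begin{theorem*}
Let $X$ be a random variable with finitely many values, let $Y$ be binary, and let $Q$ be a finite-dimensional quantum system whose state depends on $(X,Y)$. Then there is a classical random variable $W$, jointly distributed with $(X,Y)$, such that
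\begin{equation*}
I(W;Y)=I(Q;Y),\qquad I(W;X)\leq I(Q;X),\qquad I(W;Y|X)\leq I(Q;Y|X).
\end{equation*}
Moreover, $W$ and $Q$ have the same optimal error in testing $Y=0$ against $Y=1$, for every weighting of the two kinds of error.
\end{theorem*}

It follows that quantum memories do not change the bottleneck function of any channel whose transition matrix has rank at most two, in particular of any channel with binary output. For these channels the complete strong data processing constant equals the classical one at every reference distribution, and the two coding problems above have their classical solutions also with quantum messages or entanglement assistance. The region of tension is unchanged as soon as one of the two variables is binary.

The variable $W$ is not obtained by measuring $Q$, which would in general lose information about $Y$. The optimal tests for $Y$ define a joint distribution of $(X,Y)$ and a threshold in $[0,1]$. This distribution has the correct marginals, but it may take negative values. We show that it still bounds conditional entropies when integrated against a family with monotone likelihood ratios. The Lagrange dual of the classical problem only involves such families, so the quantum system obeys every dual bound, and a separation argument produces $W$.

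We do not resolve the problem when both alphabets have at least three letters. There we only show that the two bottleneck functions differ at most by a factor equal to the number of labels. Example \ref{ex:three} shows that a new idea is needed, since the optimal tests for three binary labels cannot always be reproduced simultaneously. The related question whether the complete and the scalar modified logarithmic Sobolev constants of every classical Markov chain agree is also left open.

\section{Setting and integral formulas}

This section fixes the notation and associates a probability measure on $[0,1]$ with a quantum observation of a bit. The material is a direct consequence of \cite{Fre23}, and the measure also underlies \cite{HT24,LHC25}.

Logarithms are natural. We write $\one$ for the identity matrix and $C_\pm$ for the positive and negative part of a self-adjoint matrix $C$. Positive means positive semidefinite. For positive $a,b\in M_d(\IC)$ put
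\begin{equation*}
S(a)=-\Tr a\log a,\qquad D(a\|b)=\Tr a(\log a-\log b),
\end{equation*}
with the usual conventions on kernels. No normalization of traces is assumed.

Let $(X,Y)$ have law $p$ on a finite set $\X\times\Y$. A \emph{quantum extension} $Q$ of $(X,Y)$ is a family of positive matrices $\omega_{xy}\in M_d(\IC)$ with $\Tr\omega_{xy}=p(x,y)$. We set
\begin{equation*}
\omega_x=\sum_y\omega_{xy},\qquad \sigma_y=\sum_x\omega_{xy},\qquad \sigma=\sum_{x,y}\omega_{xy}.
\end{equation*}
The conditional entropies are
\begin{gather*}
H(X|Q)=\sum_x S(\omega_x)-S(\sigma),\qquad H(Y|Q)=\sum_y S(\sigma_y)-S(\sigma),\\
H(Y|XQ)=\sum_{x,y}S(\omega_{xy})-\sum_x S(\omega_x).
\end{gather*}
They are nonnegative, and mutual informations are formed from them as usual, for instance $I(Q;Y|X)=H(Y|X)-H(Y|XQ)$. We write $Q-X-Y$ if $\omega_{xy}=p(x,y)\rho_x$ with density matrices $\rho_x$.

A \emph{classical extension} $W$ consists of a probability measure $m$, the law of $W$, and a measurable family of distributions $\kappa_w$ on $\X\times\Y$ with $\int\kappa_w\,dm(w)=p$. Then $H(X|W)=\int H_{\kappa_w}(X)\,dm(w)$, and likewise for the other entropies. By Carath\'eodory's theorem, $W$ can be replaced by a variable with finitely many values without changing $H(X|W)$, $H(Y|W)$ and $H(Y|XW)$. Such a variable is a quantum extension by diagonal matrices.

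Apart from standard properties of the entropy, the only result from matrix analysis that we use is the following.

\begin{theorem}[Frenkel \cite{Fre23}]\label{thm:Frenkel}
For positive $a,b\in M_d(\IC)$,
\begin{equation*}
D(a\|b)=\Tr(a-b)+\int_{-\infty}^\infty\Tr\big((1-s)a+sb\big)_-\,\frac{ds}{\abs{s}(s-1)^2}.
\end{equation*}
\end{theorem}

We need it in a form that expresses a binary conditional entropy through testing errors. For positive $a,b$ and $u\in[0,1]$ let
\begin{align*}
h(a,b)&=S(a)+S(b)-S(a+b),\\
e_u(a,b)&=\min_{0\leq T\leq\one}\big\{u\Tr aT+(1-u)\Tr b(\one-T)\big\}.
\end{align*}

\begin{lemma}\label{lem:errors}
For positive $a,b\in M_d(\IC)$ we have
\begin{equation*}
h(a,b)=\int_0^1 e_u(a,b)\,\frac{du}{u(1-u)}.
\end{equation*}
\end{lemma}
\begin{proof}
For $r>0$ put
\begin{equation*}
M(r)=\min_{0\leq T\leq \one}\{\Tr aT+r\Tr b(\one-T)\}=r\Tr b-\Tr(rb-a)_+.
\end{equation*}
The matrix $(1-s)a+s(a+b)=a+sb$ is positive for $s\geq 0$. Theorem \ref{thm:Frenkel} and the substitution $s=-r$ therefore give
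\begin{equation*}
-D(a\|a+b)=\Tr b-\int_0^\infty\frac{\Tr(rb-a)_+}{r(1+r)^2}\,dr=\int_0^\infty\frac{M(r)}{r(1+r)^2}\,dr.
\end{equation*}
Exchanging $a$ and $b$ replaces $M(r)$ by $rM(1/r)$, so that
\begin{equation*}
-D(b\|a+b)=\int_0^\infty\frac{M(r)}{(1+r)^2}\,dr.
\end{equation*}
The sum of these two quantities is $h(a,b)=\int_0^\infty M(r)\,\frac{dr}{r(1+r)}$. It remains to substitute $u=1/(1+r)$, for which $e_u(a,b)=uM(r)$.
\end{proof}

From now until the end of Section \ref{sec:duality} we take $\Y=\{0,1\}$ and fix a quantum extension $Q$. For $t\in(0,1)$ let $P_t$ be the spectral projection of $\sigma_1-t\sigma$ for the interval $(0,\infty)$. It is a Borel function of $t$.

\begin{lemma}\label{lem:measure}
There is a probability measure $m$ on $[0,1]$ with the following properties.
\begin{enumerate}
\item[(a)] For $\ell_0,\ell_1\in\IR$ and $\ell(w)=\ell_0(1-w)+\ell_1w$,
\begin{equation*}
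\Tr(\ell_0\sigma_0+\ell_1\sigma_1)_\pm=\int\ell(w)_\pm\,dm(w).
\end{equation*}
\item[(b)] If in addition $\ell_0,\ell_1\geq0$, then
\begin{equation*}
D(\ell_0\sigma_0+\ell_1\sigma_1\|\sigma)=\int\ell(w)\log\ell(w)\,dm(w).
\end{equation*}
\item[(c)] For all but countably many $t\in(0,1)$,
\begin{equation*}
\Tr\sigma P_t=m((t,1]),\qquad \Tr\sigma_1P_t=\int_{(t,1]}w\,dm(w).
\end{equation*}
\end{enumerate}
\end{lemma}
\begin{proof}
The function
\begin{equation*}
g(t)=\Tr(\sigma_1-t\sigma)_+=\max_{0\leq T\leq\one}\Tr(\sigma_1-t\sigma)T
\end{equation*}
is convex on $\IR$. It equals $\Tr\sigma_1-t$ for $t\leq0$ and vanishes for $t\geq1$. Thus its distributional second derivative $m$ is a probability measure on $[0,1]$, and $g(t)=\int(w-t)_+\,dm(w)$. In particular $\Tr\sigma_1=\int w\,dm(w)$.

Since $\ell_0\sigma_0+\ell_1\sigma_1=\ell_0\sigma+(\ell_1-\ell_0)\sigma_1$, this proves (a) for the positive part when $\ell_1>\ell_0$. The case $\ell_1=\ell_0$ is trivial, and the others follow from $\Tr C_+-\Tr C_-=\Tr C$ and $C_-=(-C)_+$.

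For (b), insert (a) into Theorem \ref{thm:Frenkel}, exchange the integrals by Tonelli's theorem, and apply Theorem \ref{thm:Frenkel} to the scalars $\ell(w)$ and $1$.

Finally, $g(s)\geq\Tr(\sigma_1-s\sigma)P_t$ for all $s$, with equality at $s=t$. If $g$ is differentiable at $t$, it follows that $\Tr\sigma P_t=-g'(t)=m((t,1])$. Then $\Tr\sigma_1P_t=g(t)+t\,m((t,1])$, which gives (c).
\end{proof}

The measure $m$ will be the law of $W$, and $W$ will be the posterior probability of $Y=1$. The task is to couple $W$ with $X$.

\section{Threshold tests}

For a Lipschitz function $f\colon[0,1]\to\IR$ define the self-adjoint matrix
\begin{equation*}
f[P]=f(0)\one+\int_0^1f'(t)P_t\,dt.
\end{equation*}
Integrals of this type occur in the layer cake formulas of \cite{CL25,LHC25}. The map $f\mapsto f[P]$ is linear and unital. If $\sigma_0$ and $\sigma_1$ do not commute, the projections $P_t$ need not decrease in $t$, and the map need not be positive. The signed distribution mentioned in the introduction is the family of functionals $f\mapsto\Tr\omega_{xy}f[P]$. Its sums over $x$ are positive:

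\begin{lemma}\label{lem:marginals}
For every Lipschitz function $f$,
\begin{equation*}
\Tr\sigma f[P]=\int f(w)\,dm(w),\qquad\Tr\sigma_1f[P]=\int wf(w)\,dm(w).
\end{equation*}
\end{lemma}
\begin{proof}
Write $f(w)=f(0)+\int_0^1f'(t)1_{\{t<w\}}\,dt$ and use Lemma \ref{lem:measure}(c) and Fubini's theorem.
\end{proof}

Classically, a conditional entropy is at most the logarithmic loss of any proposed posterior. We now show that this survives the lack of positivity if the posterior is monotone. Monotonicity plays the same role as in the Jensen--Steffensen inequality for signed weights \cite{Ste19}.

\begin{lemma}\label{lem:binary}
If $q\colon[0,1]\to(0,1)$ is Lipschitz and nondecreasing, then for all positive $a,b\in M_d(\IC)$,
\begin{equation*}
h(a,b)\leq-\Tr a\,(\log(1-q))[P]-\Tr b\,(\log q)[P].
\end{equation*}
\end{lemma}
\begin{proof}
We split the integral in Lemma \ref{lem:errors} at $q(0)$ and $q(1)$. For $u<q(0)$ the test $T=\one$ gives $e_u(a,b)\leq u\Tr a$, so this part is at most $-\log(1-q(0))\Tr a$. For $u>q(1)$ the test $T=0$ gives a contribution of at most $-\log q(1)\Tr b$. In the middle part we substitute $u=q(t)$ and use the test $T=P_t$. This yields the upper bound
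\begin{equation*}
\int_0^1\left(\frac{q'(t)}{1-q(t)}\Tr aP_t+\frac{q'(t)}{q(t)}\Tr b(\one-P_t)\right)dt.
\end{equation*}
The terms containing $a$ add up to $-\Tr a\,(\log(1-q))[P]$. Because $\int_0^1q'/q\,dt=\log q(1)-\log q(0)$, those containing $b$ add up to $-\Tr b\,(\log q)[P]$.
\end{proof}

For larger alphabets the appropriate hypothesis is the monotone likelihood ratio property of \cite{KR56}.

\begin{proposition}\label{prop:MLR}
Let $q_1,\dots,q_n\colon[0,1]\to(0,1]$ be Lipschitz functions with $\sum_iq_i=1$ such that $q_j/q_i$ is nondecreasing for $i<j$. Then for all positive $a_1,\dots,a_n\in M_d(\IC)$,
\begin{equation*}
\sum_{i=1}^nS(a_i)-S\Big(\sum_{i=1}^na_i\Big)\leq-\sum_{i=1}^n\Tr a_i\,(\log q_i)[P].
\end{equation*}
\end{proposition}
\begin{proof}
Put $\bar a_k=a_1+\dots+a_k$ and $\bar q_k=q_1+\dots+q_k$. The left side equals $\sum_{k=2}^nh(\bar a_{k-1},a_k)$. For $k\geq2$ the function $q_k/\bar q_k$ takes values in $(0,1)$, and it is nondecreasing since its reciprocal is $\sum_{i\leq k}q_i/q_k$. By Lemma \ref{lem:binary} and the linearity of $f\mapsto f[P]$,
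\begin{equation*}
h(\bar a_{k-1},a_k)\leq\Tr\bar a_k(\log\bar q_k)[P]-\Tr\bar a_{k-1}(\log\bar q_{k-1})[P]-\Tr a_k(\log q_k)[P].
\end{equation*}
The sum over $k$ telescopes, and $\bar q_n=1$.
\end{proof}

\section{Duality}\label{sec:duality}

We can now prove the main theorem. We first describe the classical couplings that are compatible with $m$ and solve their Lagrangian problem. We then show that its value also bounds the quantum extension.

\begin{definition}
An \emph{admissible kernel} is a measurable family $(\kappa_w)_{w\in[0,1]}$ of distributions on $\X\times\{0,1\}$ with $\kappa_w(Y=1)=w$ for $m$-a.e.\ $w$. The set of admissible kernels is denoted by $\K$.
\end{definition}

The constraint $\int\kappa_w\,dm(w)=p$ is not part of this definition. It will be enforced by a multiplier $c\colon\X\times\{0,1\}\to\IR$. Given $c$ and $\alpha,\beta>0$, define for a distribution $\kappa$ on $\X\times\{0,1\}$
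\begin{equation*}
J(\kappa)=\langle c,\kappa\rangle+\alpha H_\kappa(X)+\beta H_\kappa(Y|X),
\end{equation*}
where $\langle c,\kappa\rangle=\sum_{x,y}c(x,y)\kappa(x,y)$. For $\theta\in\IR$ put
\begin{gather*}
z_\theta(x)=\sum_{y}e^{(c(x,y)+\theta y)/\beta},\qquad\Lambda(\theta)=\alpha\log\sum_xz_\theta(x)^{\beta/\alpha},\\
q_\theta(x)=z_\theta(x)^{\beta/\alpha}e^{-\Lambda(\theta)/\alpha},\qquad r_\theta(y|x)=\frac{e^{(c(x,y)+\theta y)/\beta}}{z_\theta(x)}.
\end{gather*}
Then $\gamma_\theta(x,y)=q_\theta(x)r_\theta(y|x)$ is a probability distribution, and
\begin{equation}\label{eq:Gibbs}
c(x,y)-\alpha\log q_\theta(x)-\beta\log r_\theta(y|x)=\Lambda(\theta)-\theta y\tag{$\ast$}
\end{equation}
for all $x,y$. Finally, let
\begin{equation*}
\Psi(w)=\inf_{\theta\in\IR}\,(\Lambda(\theta)-\theta w),\qquad w\in[0,1].
\end{equation*}
This function is concave, and (\ref{eq:Gibbs}) shows that $\min c\leq\Psi\leq\Lambda(0)$.

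\begin{lemma}\label{lem:Gibbs}
The following statements hold.
\begin{enumerate}
\item[(a)] Each function $\theta\mapsto r_\theta(1|x)$ is increasing. The set $\X$ can be ordered so that $\theta\mapsto q_\theta(x')/q_\theta(x)$ is nondecreasing whenever $x<x'$.
\item[(b)] $\Lambda'(\theta)=\gamma_\theta(Y=1)$, and $\Lambda'$ is an increasing diffeomorphism from $\IR$ onto $(0,1)$.
\item[(c)] There is an admissible kernel with $J(\kappa_w)\geq\Psi(w)$ for all $w\in[0,1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $o_x=e^{(c(x,1)-c(x,0))/\beta}$. Then $r_\theta(1|x)=o_xe^{\theta/\beta}/(1+o_xe^{\theta/\beta})$ is increasing. The quotient $q_\theta(x')/q_\theta(x)$ is a constant multiple of
\begin{equation*}
\left(\frac{1+o_{x'}e^{\theta/\beta}}{1+o_xe^{\theta/\beta}}\right)^{\beta/\alpha},
\end{equation*}
which is nondecreasing if $o_x\leq o_{x'}$. So it suffices to order $\X$ by the values $o_x$.

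(b) Write $r_x=r_\theta(1|x)$. Differentiation gives $\Lambda'(\theta)=\sum_xq_\theta(x)r_x$ and
\begin{equation*}
\Lambda''(\theta)=\frac1\beta\sum_xq_\theta(x)r_x(1-r_x)+\frac1\alpha\sum_xq_\theta(x)\big(r_x-\Lambda'(\theta)\big)^2>0.
\end{equation*}
All $r_x$ tend to $0$ as $\theta\to-\infty$ and to $1$ as $\theta\to\infty$.

(c) For $w\in(0,1)$ let $\theta(w)=(\Lambda')^{-1}(w)$ and $\kappa_w=\gamma_{\theta(w)}$. Then $\kappa_w(Y=1)=w$, and averaging (\ref{eq:Gibbs}) with respect to $\kappa_w$ gives
\begin{equation*}
J(\kappa_w)=\Lambda(\theta(w))-\theta(w)w=\Psi(w).
\end{equation*}
For $w\in\{0,1\}$ choose a sequence $w_j\to w$ in $(0,1)$ along which $\kappa_{w_j}$ converges, and let $\kappa_w$ be the limit. Then $\kappa_w(Y=1)=w$. Since $J$ is continuous and $\Psi$ is concave, $J(\kappa_w)=\lim_j\Psi(w_j)\geq\Psi(w)$.
\end{proof}

The next inequality is the heart of the proof.

\begin{proposition}\label{prop:dual}
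For every $c$ and all $\alpha,\beta>0$,
\begin{equation*}
\langle c,p\rangle+\alpha H(X|Q)+\beta H(Y|XQ)\leq\int\Psi\,dm\leq\sup_{\kappa\in\K}\int J(\kappa_w)\,dm(w).
\end{equation*}
\end{proposition}
\begin{proof}
The second inequality follows from Lemma \ref{lem:Gibbs}(c). For the first, fix $N>0$ and let $\theta_N(w)$ be the minimizer of $\Lambda(\theta)-\theta w$ over $[-N,N]$. By Lemma \ref{lem:Gibbs}(b), $\theta_N$ is the truncation of $(\Lambda')^{-1}$ at the levels $\pm N$, so it is Lipschitz and nondecreasing on $[0,1]$. Define Lipschitz functions
\begin{equation*}
f_x(w)=-\log q_{\theta_N(w)}(x),\qquad g_{xy}(w)=-\log r_{\theta_N(w)}(y|x).
\end{equation*}
By Lemma \ref{lem:Gibbs}(a) we may apply Proposition \ref{prop:MLR} to the matrices $\omega_x$, and Lemma \ref{lem:binary} to each pair $\omega_{x0},\omega_{x1}$. We obtain
\begin{equation*}
H(X|Q)\leq\sum_x\Tr\omega_xf_x[P],\qquad H(Y|XQ)\leq\sum_{x,y}\Tr\omega_{xy}\,g_{xy}[P].
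\end{equation*}
Now (\ref{eq:Gibbs}) removes the dependence on $x$:
\begin{align*}
\langle c,p\rangle+\alpha H(X|Q)+\beta H(Y|XQ)&\leq\sum_{x,y}\Tr\omega_{xy}\big(c(x,y)+\alpha f_x+\beta g_{xy}\big)[P]\\
&=\sum_{x,y}\Tr\omega_{xy}\big(\Lambda\circ\theta_N-y\,\theta_N\big)[P]\\
&=\Tr\sigma\,(\Lambda\circ\theta_N)[P]-\Tr\sigma_1\,\theta_N[P]\\
&=\int\big(\Lambda(\theta_N(w))-\theta_N(w)w\big)\,dm(w).
\end{align*}
The last step is Lemma \ref{lem:marginals}. As $N\to\infty$, the integrand decreases to $\Psi$ and stays between $\min c$ and $\Lambda(0)$. Dominated convergence finishes the proof.
\end{proof}

\begin{theorem}[Classical simulation]\label{thm:main}
There is a classical extension $W$ of $(X,Y)$ with law $m$ such that $\IP(Y=1|W)=W$ and
\begin{equation*}
H(Y|W)=H(Y|Q),\quad H(X|W)\geq H(X|Q),\quad H(Y|XW)\geq H(Y|XQ).
\end{equation*}
Moreover, $e_u(\sigma_0,\sigma_1)=\IE\min\{u(1-W),(1-u)W\}$ for all $u\in[0,1]$.
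\end{theorem}
\begin{proof}
Let $\C$ be the set of all triples $(\pi,s,t)\in\IR^{\X\times\{0,1\}}\times\IR\times\IR$ for which some $\kappa\in\K$ satisfies
\begin{equation*}
\pi=\int\kappa_w\,dm(w),\quad s\leq\int H_{\kappa_w}(X)\,dm(w),\quad t\leq\int H_{\kappa_w}(Y|X)\,dm(w).
\end{equation*}
The set $\K$ is a nonempty, convex, closed and bounded subset of $L^2(m;\IR^{\X\times\{0,1\}})$, hence weakly compact. The two entropy integrals are concave and norm continuous on $\K$, hence weakly upper semicontinuous. Therefore $\C$ is convex and closed.

Suppose that $(p,H(X|Q),H(Y|XQ))\notin\C$. By the separation theorem there are $c$ and $\alpha,\beta\in\IR$ with
\begin{equation*}
\langle c,p\rangle+\alpha H(X|Q)+\beta H(Y|XQ)>\sup_{(\pi,s,t)\in\C}\big(\langle c,\pi\rangle+\alpha s+\beta t\big).
\end{equation*}
Since $s$ and $t$ can be decreased freely, $\alpha,\beta\geq0$. The right side is then $\sup_{\kappa\in\K}\int J(\kappa_w)\,dm(w)$. All entropies in this inequality lie between $0$ and $\log(2\abs{\X})$, so it remains true when $\alpha$ and $\beta$ are increased slightly. This contradicts Proposition \ref{prop:dual}.

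Thus there is an admissible kernel with mean $p$ that satisfies the two entropy inequalities. It defines $W$. By Lemma \ref{lem:measure}(b),
\begin{align*}
H(Y|Q)&=-D(\sigma_0\|\sigma)-D(\sigma_1\|\sigma)\\
&=-\IE\big((1-W)\log(1-W)+W\log W\big)=H(Y|W).
\end{align*}
The last claim follows from $e_u(\sigma_0,\sigma_1)=(1-u)\Tr\sigma_1-\Tr(\sigma_1-u\sigma)_+$ and Lemma \ref{lem:measure}(a).
\end{proof}

Subtracting the three relations from $H(Y)$, $H(X)$ and $H(Y|X)$ gives the theorem as stated in the introduction.

\section{Applications}

We begin with the quantities that involve no Markov condition. The \emph{region of tension} of $(X,Y)$ is the set of all points of $\IR^3$ that dominate
\begin{equation*}
\big(I(W;Y|X),\,I(W;X|Y),\,I(X;Y|W)\big)
\end{equation*}
coordinatewise for some classical extension $W$.

\begin{corollary}
Assume that $X$ or $Y$ is binary. Then the region of tension does not change if quantum extensions are admitted. Moreover, for $\lambda_1,\lambda_2\in[0,1]$ the supremum of
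\begin{equation*}
\lambda_1I(Q;X)+\lambda_2I(Q;Y)-I(Q;XY)
\end{equation*}
over quantum extensions equals the supremum over classical extensions.
\end{corollary}
\begin{proof}
By symmetry we may take $Y$ binary. Both claims follow from Theorem \ref{thm:main} and the identities
\begin{align*}
I(Q;X|Y)&=I(Q;X)+I(Q;Y|X)-I(Q;Y),\\
I(X;Y|Q)&=H(Y|Q)-H(Y|XQ),\\
I(Q;XY)-\lambda_1I(Q;X)&=(1-\lambda_1)I(Q;X)+I(Q;Y|X).\qedhere
\end{align*}
\end{proof}

Next let $Z$ be the output of a channel with input $X$ and transition matrix $K$. We write $\IB$ for the bottleneck function of $(X,Z)$, which is nondecreasing and concave, and
\begin{equation*}
\IB_{\mathrm q}(R)=\sup\{I(Q;Z):Q-X-Z,\ I(Q;X)\leq R\}
\end{equation*}
for its quantum counterpart. The supremum runs over all finite dimensions.

\begin{corollary}\label{cor:IB}
If $K$ has rank at most two and $Q-X-Z$, then there is a classical Markov chain $W-X-Z$ with $I(W;Z)=I(Q;Z)$ and $I(W;X)\leq I(Q;X)$. In particular $\IB_{\mathrm q}=\IB$. For an arbitrary channel with $k$ output letters, $\IB\leq\IB_{\mathrm q}\leq k\,\IB$.
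\end{corollary}
\begin{proof}
If $K$ has rank at most two, its rows lie on a segment whose endpoints $L_0,L_1$ are probability vectors. Write $K(x,\cdot)=(1-s_x)L_0+s_xL_1$ with $s_x\in[0,1]$. Then $Z$ can be generated by first drawing a bit $Y$ with $\IP(Y=1|X=x)=s_x$ and then drawing $Z$ from $L_Y$.

Apply Theorem \ref{thm:main} to the chain $Q-X-Y$. Since $I(W;Y|X)\leq I(Q;Y|X)=0$, we get a Markov chain $W-X-Y-Z$. Here $\IP(Z=z|W)=\ell_z(W)$ with $\ell_z(w)=L_0(z)(1-w)+L_1(z)w$. Lemma \ref{lem:measure}(b) gives
\begin{equation*}
H(Z|Q)=-\sum_zD\big(L_0(z)\sigma_0+L_1(z)\sigma_1\big\|\sigma\big)=-\sum_z\IE\,\ell_z(W)\log\ell_z(W)=H(Z|W).
\end{equation*}

For a general channel, let $\rho_z$ be the state of $Q$ given $Z=z$ and let $Y_z$ be the indicator of this event. Then
\begin{equation*}
I(Q;Z)=\sum_z\IP(Z=z)D(\rho_z\|\sigma)\leq\sum_zI(Q;Y_z).
\end{equation*}
By the binary case and data processing, each summand is at most $\IB(I(Q;X))$.
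\end{proof}

The same simulation shows that strong data processing inequalities for these channels are complete in the sense of \cite{GR22}, with no loss in the constant.

\begin{corollary}
Let $K$ have rank at most two, let $\mu$ be a strictly positive distribution on $\X$, and let $\eta\geq0$ satisfy $D(\nu K\|\mu K)\leq\eta D(\nu\|\mu)$ for all distributions $\nu$. Then every classical--quantum state $\rho_{XQ}$ satisfies
\begin{equation*}
D(\rho_{ZQ}\|\mu K\otimes\rho_Q)\leq\eta\,D(\rho_{XQ}\|\mu\otimes\rho_Q),
\end{equation*}
where $\rho_{ZQ}$ is obtained by applying $K$ to $X$.
\end{corollary}
\begin{proof}
Let $\nu$ be the law of $X$ under $\rho_{XQ}$. Take $W$ from Corollary \ref{cor:IB} and let $\nu_W$ be the conditional law of $X$ given $W$. Then
\begin{align*}
D(\rho_{ZQ}\|\mu K\otimes\rho_Q)&=I(W;Z)+D(\nu K\|\mu K)=\IE\,D(\nu_WK\|\mu K)\\
&\leq\eta\,\IE\,D(\nu_W\|\mu)=\eta\big(I(W;X)+D(\nu\|\mu)\big)\\
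&\leq\eta\big(I(Q;X)+D(\nu\|\mu)\big)=\eta\,D(\rho_{XQ}\|\mu\otimes\rho_Q).\qedhere
\end{align*}
\end{proof}

We turn to the coding problems. Let $(X_i,Z_i)_{i\leq n}$ be independent copies of $(X,Z)$. A \emph{quantum helper of rate $R$} observes $X^n$ and communicates with a receiver in one of two ways. Either it sends a quantum system of dimension at most $e^{nR}$, or it sends a classical message with at most $e^{nR}$ values and may use an arbitrary finite-dimensional entangled state, shared with the receiver in advance and independent of the source.

In \emph{source coding}, the receiver also gets a function of $Z^n$ with at most $e^{nR'}$ values and has to recover $Z^n$ with error probability tending to $0$. In \emph{testing against independence}, the receiver observes $Z^n$ and has to distinguish the given joint law from the product of its marginals. The probability of wrongly rejecting the joint law must tend to $0$, and one maximizes the exponential decay rate of the other error probability. For classical helpers, the infimum of the achievable rates $R'$ is $H(Z)-\IB(R)$ \cite{Wyn75,AK75}, and the optimal exponent is $\IB(R)$ \cite{AC86}.

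\begin{theorem}
If $K$ has rank at most two, in particular if $Z$ is binary, then with a quantum helper of rate $R$ the optimal source coding rate is still $H(Z)-\IB(R)$, and the optimal exponent for testing against independence is still $\IB(R)$.
\end{theorem}
\begin{proof}
Only the converse statements need proof. Let $Q$ be the message of the helper together with the receiver's share of the entangled state, if there is one. Then $Q-X^n-Z^n$, and we claim that $I(Q;X^n)\leq nR$. For a quantum message this follows from the dimension bound. For a classical message $M$ and a share $E$ we have $I(E;X^n)=0$, and hence $I(ME;X^n)=I(M;X^n|E)\leq H(M)\leq nR$.

We now follow the classical single-letterization. Put $Q_i=(Q,X^{i-1})$, so that $Q_i-X_i-Z_i$ and $\sum_iI(Q_i;X_i)=I(Q;X^n)$. Strong subadditivity gives
\begin{equation*}
H(Z_i|QZ^{i-1})\geq H(Z_i|QX^{i-1}Z^{i-1})=H(Z_i|Q_i),
\end{equation*}
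where the equality holds because $Z^{i-1}$ is generated from $X^{i-1}$ with independent noise. By Corollary \ref{cor:IB} and the concavity and monotonicity of $\IB$,
\begin{equation*}
I(Q;Z^n)\leq\sum_{i=1}^nI(Q_i;Z_i)\leq\sum_{i=1}^n\IB\big(I(Q_i;X_i)\big)\leq n\,\IB(R).
\end{equation*}

In source coding, let $M'$ be the function of $Z^n$. Data processing and Fano's inequality give $H(Z^n|QM')=o(n)$. Thus
\begin{equation*}
nR'\geq I(M';Z^n|Q)=H(Z^n|Q)-o(n)\geq n\big(H(Z)-\IB(R)\big)-o(n).
\end{equation*}
In the testing problem, the relative entropy between the receiver's two possible states is $I(Q;Z^n)$. If $\epsilon_n\to0$ and $\delta_n$ are the two error probabilities, data processing yields $(1-\epsilon_n)\log(1/\delta_n)\leq n\,\IB(R)+\log2$.
\end{proof}

Finally, we show that the testing statement of Theorem \ref{thm:main} does not extend to several labels at once.

\begin{example}\label{ex:three}
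Let $v_1,v_2,v_3\in\IR^2$ be unit vectors with sum zero and let $X$ be uniform on $\{1,2,3\}$. Define bits $Y_j$ by $\IP(Y_j=1|X=x)=\frac12(1+\langle v_j,v_x\rangle)$. Let $Q$ be a qubit with Bloch vector $\epsilon v_X$ in a fixed plane. Then $I(Q;X)=\epsilon^2/2+O(\epsilon^4)$, and each $Y_j$ can be guessed from $Q$ with probability $\frac12+\frac\epsilon4$.

Suppose that a classical variable $W$ generated from $X$ does at least as well for each $j$. Write the conditional law of $X$ given $W$ as $\frac13(1+\langle\xi,v_x\rangle)$ with a random vector $\xi\in\IR^2$. The optimal probability of guessing $Y_j$ is $\frac12+\frac14\IE\abs{\langle\xi,v_j\rangle}$. The three numbers $\langle\xi,v_j\rangle$ have sum zero, so their absolute values add up to at most $2\abs{\xi}$. Hence $\IE\abs{\xi}\geq3\epsilon/2$. From the elementary bound $(1+t)\log(1+t)-t\geq t^2/(2+2t/3)$ for $t\geq-1$ and Jensen's inequality we get
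\begin{equation*}
I(W;X)\geq\IE\,\frac{\abs{\xi}^2}{4(1+\abs{\xi}/3)}\geq\frac{9\epsilon^2}{16+8\epsilon}.
\end{equation*}
For small $\epsilon$ this exceeds $I(Q;X)$. The example concerns guessing probabilities and does not decide whether $\IB_{\mathrm q}=\IB$ for all channels.
\end{example}

\begin{thebibliography}{WCD+26}

\bibitem[AC86]{AC86}
R.~Ahlswede and I.~Csisz\'ar. Hypothesis testing with communication constraints. \emph{IEEE Trans. Inform. Theory} 32 (1986).

\bibitem[AK75]{AK75}
R.~Ahlswede and J.~K\"orner. Source coding with side information and a converse for degraded broadcast channels. \emph{IEEE Trans. Inform. Theory} 21 (1975).

\bibitem[BG14]{BG14}
S.~Beigi and A.~Gohari. On dimension bounds for auxiliary quantum systems. \emph{IEEE Trans. Inform. Theory} 60 (2014), 368--387.

\bibitem[CL25]{CL25}
H.-C.~Cheng and P.-C.~Liu. Error exponents for quantum packing problems via an operator layer cake theorem. Preprint, 2025.

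\bibitem[Fan26]{Fan26}
M.~Fanizza. Quantum entropies violate classical entropy inequalities without entanglement. arXiv:2612.06097.

\bibitem[Fre23]{Fre23}
P.~E.~Frenkel. Integral formula for quantum relative entropy implies data processing inequality. \emph{Quantum} 7 (2023), 1102.

\bibitem[GR22]{GR22}
L.~Gao and C.~Rouz\'e. Complete entropic inequalities for quantum Markov chains. \emph{Arch. Ration. Mech. Anal.} 245 (2022).

\bibitem[GS16]{GS16}
A.~L.~Grimsmo and S.~Still. Quantum predictive filtering. \emph{Phys. Rev. A} 94 (2016), 012338.

\bibitem[Hie26]{Hie26}
A strict dimension hierarchy for quantum information curves on three letters. arXiv:2612.44483.

\bibitem[HRF22]{HRF22}
C.~Hirche, C.~Rouz\'e and D.~Stilck Fran\c{c}a. On contraction coefficients, partial orders and approximation of capacities for quantum channels. \emph{Quantum} 6 (2022), 862.

\bibitem[HT24]{HT24}
C.~Hirche and M.~Tomamichel. Quantum R\'enyi and $f$-divergences from integral representations. \emph{Comm. Math. Phys.} 405 (2024).

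\bibitem[HY23]{HY23}
M.~Hayashi and Y.~Yang. Efficient algorithms for quantum information bottleneck. \emph{Quantum} 7 (2023), 936.

\bibitem[KR56]{KR56}
S.~Karlin and H.~Rubin. The theory of decision procedures for distributions with monotone likelihood ratio. \emph{Ann. Math. Statist.} 27 (1956).

\bibitem[LHC25]{LHC25}
P.-C.~Liu, C.~Hirche and H.-C.~Cheng. Layer cake representations for quantum divergences. Preprint, 2025.

\bibitem[Nai14]{Nai14}
C.~Nair. Equivalent formulations of hypercontractivity using information measures. \emph{International Zurich Seminar on Communications}, 2014.

\bibitem[PP14]{PP14}
V.~M.~Prabhakaran and M.~M.~Prabhakaran. Assisted common information with an application to secure two-party sampling. \emph{IEEE Trans. Inform. Theory} 60 (2014).

\bibitem[Ste19]{Ste19}
J.~F.~Steffensen. On certain inequalities and methods of approximation. \emph{J. Inst. Actuaries} 51 (1919).

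\bibitem[Sun26]{Sun26}
H.~Sun. Which classical entropy inequalities hold for quantum states? A five-party counterexample and the pure Gaussian cone. arXiv:2612.03820.

\bibitem[TPB99]{TPB99}
N.~Tishby, F.~C.~Pereira and W.~Bialek. The information bottleneck method. \emph{Proc. 37th Allerton Conference on Communication, Control, and Computing}, 1999.

\bibitem[WCD+26]{WCD+26}
L.~H.~Wolff, M.~Christandl, B.~Durhuus, C.~Hirche and A.~Winter. Incompressible quantum information. arXiv:2611.28361.

\bibitem[WW75]{WW75}
H.~S.~Witsenhausen and A.~D.~Wyner. A conditional entropy bound for a pair of discrete random variables. \emph{IEEE Trans. Inform. Theory} 21 (1975).

\bibitem[Wyn75]{Wyn75}
A.~D.~Wyner. On source coding with side information at the decoder. \emph{IEEE Trans. Inform. Theory} 21 (1975).

\end{thebibliography}

\end{document}
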